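# A short proof of the non-basic rigid local Langlands correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming the basic rigid local Langlands correspondence, Dillery and Schwein match the rigid enhancements of a discrete parameter with Weyl orbits of representations of twisted Levi subgroups, compatibly with a non-basic Kottwitz map. We give a short proof, for every quasi-split $p$-adic group and every discrete parameter. It rests on one conjugacy lemma, applied to both the group and its dual, and one cocycle identity. The proof also shows that two assertions in the original statement fail for $\mathrm{SL}_2$, one of them the injectivity of the Kottwitz map. We determine exactly when each holds.

## 1. Introduction

**Previous work.** Kaletha formulated the local Langlands correspondence for basic rigid inner forms [Ka1], and constructed canonical $L$-embeddings for double covers of twisted Levi subgroups [Ka2]. Bertoloni Meli and Oi extended the isocrystal form of the correspondence to non-basic classes [BMO]. Dillery and Schwein gave a rigid analogue for discrete parameters: Theorem B of [DS], stated in more detail as Theorem 6.14.

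Theirs is the only proof I know. The later papers [BMD] and [Kang] concern the cohomology of $\mathrm{GL}_n$ and central classes, respectively. The proof in [DS] constructs a space of Newton points, extends Kaletha's Tate–Nakayama functor by colimits over non-central finite subgroups, defines a Kottwitz map by twisting and a cup-product calculation, and then dualizes these constructions.

**What is new.** The proof below needs none of these steps. The bijection comes from listing one set of $\widehat G$-orbits in two ways. The Kottwitz map and its compatibility with the bijection come from the identity (4).

The printed theorem also needs two corrections.

1. Its Kottwitz map is not always injective.
2. Its map "forget the representation" is not always constant on Weyl orbits. In general it must be applied to a representative of the orbit.

I prove the bijection, the commutativity and the surjectivity assertions in full generality. For each of the two faulty assertions I prove a necessary and sufficient condition, and §6 gives counterexamples.

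**Credit.** The types of §3 appear in [DS, Lemma 5.3], and the normalizer computation follows Howlett [Ho]. Working with subgroups of ${}^LG$ follows [Ka3]. The existence of tori of a given type is due to Gille [Gi] and Raghunathan [Ra]. The first half of Lemma 4 is the argument of [DS, Theorem 2.14], and pinned lifts occur in [DS, Lemma 2.16]. Everything needed from these is proved here. No result of [DS] is used.

## 2. Setting and statement

### Notation

Let $F$ be a finite extension of $\mathbb Q_p$, with Galois group $\Gamma$ and Weil group $W_F$. We identify $F$-groups with their $\overline F$-points. Let $G$ be a quasi-split connected reductive group and ${}^LG=\widehat G\rtimes W_F$. Fix a discrete parameter $\phi:W_F\times\mathrm{SL}_2(\mathbb C)\to{}^LG$. Thus $Z(\widehat G)^\Gamma$ has finite index in $S_\phi=Z_{\widehat G}(\phi)$.

Let $1\to u\to\mathcal E\to\Gamma\to1$ be Kaletha's gerbe. Cocycles of $\mathcal E$ are required to be algebraic on $u$, and $({}^gz)(e)=g\,z(e)\,e(g)^{-1}$. A cocycle is *basic* if $z(u)$ is central.

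A *twisted Levi subgroup* is an $F$-subgroup $N\subset G$ that is a Levi subgroup over $\overline F$. It is *elliptic* if $Z(N)^\circ/Z(G)^\circ$ is anisotropic. An element $g\in G$ *stably conjugates* $N$ to $N'$ if $gNg^{-1}=N'$ and $g\sigma(g)^{-1}\in N'$ for all $\sigma\in\Gamma$.

Choose a quasi-split representative $N$ of each stable class (see Corollary 2). Fix an $F$-pinning of $N$, with torus $T$, and an associated Whittaker datum. Put
$$W_N=(\operatorname{Norm}_G(N)/N)(F).$$
Each $w\in W_N$ has a lift $\dot w$ preserving the pinning, unique up to $Z(N)$. Since $\sigma(\dot w)$ is another such lift,
$$c_w(\sigma):=\dot w\,\sigma(\dot w)^{-1}\in Z(N).$$
Hence $\theta_w=\operatorname{Ad}(\dot w)|_N$ is defined over $F$.

Let $X=X_*(T)$, let $IX$ be the span of the elements $\sigma x-x$, and let $Q_N\subset Q_G\subset X$ be the coroot lattices. Let $P\subset X\otimes\mathbb Q$ be the subgroup on which the roots of $N$ are integral. It is the union of the lattices $X_*(T/A)$ over finite $F$-subgroups $A\subset Z(N)$. Define
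$$C_N=\bigl(P/(Q_N+IX)\bigr)_{\rm tors},\qquad D_N=\bigl(P/(Q_G+IX)\bigr)_{\rm tors}.$$
The group $W_N$ acts linearly on both, and the projection $r:C_N\to D_N$ is equivariant.

A superscript $+$ denotes the preimage in the universal cover $\varprojlim_A\widehat{N/A}$ of $\widehat N$. We have $X^*(\widehat T^+)=P$. For $H=N$ or $G$, the group $Z(\widehat H)^\Gamma\subset\widehat T$ is the common kernel of $Q_H+IX$. Therefore
$$C_N=X^*\bigl(\pi_0(Z(\widehat N)^{\Gamma,+})\bigr),\qquad D_N=X^*\bigl(\pi_0(Z(\widehat G)^{\Gamma,+})\bigr),\tag{1}$$
and $r$ is restriction of characters.

### Results quoted from Kaletha

**(T) Basic Tate–Nakayama duality** [Ka1, Corollary 3.7, Theorems 4.8 and 4.11, Corollary 5.4]. There is a bijection $t:H^1_{\rm bas}(\mathcal E,N)\to C_N$, natural for automorphisms of $N$, with the following properties.

- **(T1)** Every basic class has a representative valued in some maximal $F$-torus $S\subset N$, and $t$ is additive on the basic cocycles valued in $S$.
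- **(T2)** There are compatible natural identifications $X_*(T/A)/X=\operatorname{Hom}_F(u,A)$. So an element $\lambda$ of $C_N$ or $D_N$ determines $\nu_\lambda:u\to Z(N)$. One has $\nu_{t(z)}=z|_u$.
- **(T3)** On $H^1(F,N)$, the map $t$ is Kottwitz's bijection onto $(X/(Q_N+IX))_{\rm tors}$. That bijection is functorial, in particular for $N\subset G$ [Kot, Bo].

Call $\lambda$ *regular* if $Z_G(\nu_\lambda)^\circ=N$, and call a basic cocycle $z$ regular if $t(z)$ is. Regularity is $W_N$-invariant and depends only on $\lambda$ modulo $X$. Let $H_N\subset H^1(\mathcal E,G)$ be the set of classes of regular basic cocycles of $N$.

**(L) Double covers** [Ka2, §6]. The inner twists $N_z$ of $N$ have double covers $N_z(F)_\pm$, pulled back from their common abelianization. There is an $L$-group ${}^LN_\pm$ and a $\widehat G$-conjugacy class of $L$-embeddings ${}^LN_\pm\to{}^LG$. We use one of them to identify ${}^LN_\pm$ with its image, which is
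$$\mathcal N=\widehat N\cdot\{x\in{}^LG:\ x\text{ normalizes }\widehat T\text{ and acts on }X\text{ as its image in }W_F\text{ does}\}.\tag{2}$$
A choice of $\chi$-data gives a genuine character of the cover of the abelianization, and an $L$-isomorphism ${}^LN\cong{}^LN_\pm$ that is the identity on $\widehat N$.

The cover of the abelianization, the $L$-group and the class of embeddings are canonical. They depend only on the root datum of $(G,T)$, its Galois action and the simple roots of $N$. By transport of structure, $w\in W_N$ therefore acts on the covers, and on ${}^LN_\pm$ by an automorphism $\theta_w^\vee$. Since $w$ acts through the Weyl group of $G$, it preserves the class of embeddings.

### The hypothesis

As in [DS], we assume the basic correspondence for each elliptic $N$, including $G$.

**(H1)** [DS, Conjecture 6.1] There is a bijection $\iota_N:(z,\pi)\mapsto(\psi,\rho)$ from the members of the discrete $L$-packets of the rigid inner twists of $N$ to the $\widehat N$-classes of pairs with $\psi$ discrete and $\rho\in\operatorname{Irr}\pi_0(Z_{\widehat N}(\psi)^+)$. The central character $\chi_\rho\in C_N$ equals $t(z)$.

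Fix $\chi$-data, tensor $\pi$ with the genuine character, and compose $\psi$ with ${}^LN\cong\mathcal N$. This changes neither $z$ nor $\rho$. So we regard $\iota_N$ as matching genuine representations with $\mathcal N$-valued parameters.

**(H2)** [DS, Conjecture 6.8] The bijection $\iota_N$ intertwines $\theta_w$ and $\theta_w^\vee$.

Hypothesis (H2) is implicit in the theorem of [DS], where it supplies the action of $W_N$ on packets. Under (H1) alone, everything below holds with $W_N$ acting on representations through $\iota_N$.

### The theorem

Call $N$ *relevant* if some $\widehat G$-conjugate of $\phi$ has image in $\mathcal N$. Relevant groups are elliptic (Lemma 3). Define three sets.

- $\Phi(N)$ is the set of $\widehat N$-classes of pairs $(\psi,\rho)$, where $\psi$ is such a conjugate and $\chi_\rho$ is regular.
- $\Pi(N)=\iota_N^{-1}\Phi(N)$ is the set of members $(z,\pi)$ of the packets of these $\psi$ with $z$ regular.
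- $\Phi_\phi(G)$ is the set of $S_\phi$-classes of *rigid enhancements* $(M,\rho)$. Here $M\subset\widehat G$ is a Levi subgroup normalized by $\phi$, and $\rho\in\operatorname{Irr}\pi_0(Z_M(\phi)^+)$ has regular central character.

In the last definition, $+$ refers to the universal cover of $M$. Regularity makes sense because $M$ is identified with one $\widehat N$, uniquely up to $W_N$ and inner automorphisms, as §5 shows.

**Theorem.** *Assume (H1) and (H2), and let $N$ range over the relevant representatives.*

**(a)** *The maps $\iota_N$ induce a bijection*
$$\iota:\ \bigsqcup_N\Pi(N)/W_N\ \xrightarrow{\ \sim\ }\ \bigsqcup_N\Phi(N)/W_N=\Phi_\phi(G).$$

**(b)** *The sets $H_N$ are nonempty and disjoint. The elements $\delta(w)=t(c_w)$ lie in $K_N:=\ker r$, and $w*\lambda=w\lambda+\delta(w)$ is an action of $W_N$ on $C_N$. There is a commutative diagram*
$$\begin{array}{ccccc}
\Pi(N)&\xrightarrow{\ (z,\pi)\mapsto[z]\ }&H_N&\xrightarrow{\ \kappa\ }&D_N^{\rm reg}/W_N\\[2pt]
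{\scriptstyle\iota_N}\big\downarrow{\scriptstyle\wr}&&{\scriptstyle t}\big\downarrow{\scriptstyle\wr}&&\big\downarrow{\scriptstyle\rm incl.}\\[2pt]
\Phi(N)&\xrightarrow{\ (\psi,\rho)\mapsto\chi_\rho\ }&C_N^{\rm reg}/(W_N,*)&\xrightarrow{\ r\ }&D_N/W_N .
\end{array}$$
*The two left horizontal arrows and $\kappa$ are surjective. The composite along each row is constant on $W_N$-orbits.*

**(c)** *The two right horizontal arrows are injective if and only if $K_N=0$, that is, $Z(\widehat N)^\Gamma=Z(\widehat G)^\Gamma$.*

**(d)** *The two left horizontal arrows are constant on $W_N$-orbits if and only if $\delta=0$, that is, every element of $W_N$ has a representative in $G(F)$.*

### Comparison with the printed statement

In the notation of [DS], $\bigsqcup H_N$ is $H^1_{\text{L-reg}}(\mathcal E,G)_\phi$. Their colimit $\widetilde Y_{+,\rm tor}(Z(N)\to G)$, computed at the torus $T$, is $D_N/W_N$, and $\overline Y_{+,\rm tor}(G)_N$ is its regular part. Their maps $\kappa$ and $\tau$ are by definition those induced by $r\circ t$, using (1) for $\tau$.

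Parts (a) and (b) thus give Theorem B of [DS] for all $G$ and $\phi$. Its square commutes whichever representative of an orbit is used for the forgetful map.

If every relevant $K_N$ vanishes, then $\delta=0$ and we obtain every assertion of Theorem 6.14 as printed. If some relevant $K_N$ is nonzero, the printed statement is false by (c), and (a) and (b) are its corrected form.

Two conventions need comment.

- [DS] write the packet of one factorization of $\phi$. Since $W_N$ permutes the factorizations, and all of them contribute to $\Phi_\phi(G)$, one must take the union $\Pi(N)$.
- Our regularity is the one in Theorem B. Definition 5.16 of [DS] asks instead that the character not come from the cover of a larger Levi subgroup. That condition does not match the one imposed on $z$, so it cannot be used here. For the Coxeter torus of $\mathrm{Sp}_4$, the elements $\lambda=(\frac13,0)$ and $(\frac12,0)$ have $\nu_\lambda(u)=T[3]$ and $T[2]$. The first is regular but comes from a larger Levi subgroup. The second is irregular but comes from no larger Galois-stable one.

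## 3. One conjugacy lemma for both sides

Let $H$ be $G$ or $\widehat G$, and let $T_0$ be the torus of a $\Gamma$-stable Borel pair of $H$. The Weyl group $\Omega$ is the same in both cases.

Call a subgroup $\mathcal M\subset H\rtimes W_F$ a *full Levi* if it surjects onto $W_F$, contains an open subgroup of $W_F$, and meets $H$ in a Levi subgroup. This notion is invariant under $H$-conjugation.

A *type* is a pair $(\Delta,s)$, where $\Delta$ is a subset of some base of the root system and $s:W_F\to\Omega\rtimes W_F$ is a continuous homomorphic section preserving $\Delta$. Let $M_\Delta\supset T_0$ be the Levi subgroup with base $\Delta$. Let $\mathcal T_s$ be the preimage of $s(W_F)$ in $\operatorname{Norm}_H(T_0)\rtimes W_F$. Then $\mathcal M(\Delta,s)=M_\Delta\mathcal T_s$ is a full Levi.

**Lemma 1.** *Every full Levi is $H$-conjugate to some $\mathcal M(\Delta,s)$, and*
$$\{h\in H:h\mathcal M(\Delta,s)h^{-1}=\mathcal M(\Delta',s')\}/M_\Delta=\{w\in\Omega:w\Delta=\Delta',\ wsw^{-1}=s'\}.$$

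*Proof.* A connected reductive group acts transitively on its Borel pairs, and the stabilizer of a pair is its torus.

Conjugate a full Levi $\mathcal M$ so that $\mathcal M\cap H=M_\Delta$. The stabilizer in $\mathcal M$ of the Borel pair $(T_0,\Delta)$ is then an extension of $W_F$ by $T_0$ that contains an open subgroup of $W_F$. So it is some $\mathcal T_s$, and $\mathcal M=M_\Delta\mathcal T_s$.

Likewise, each coset on the left contains an element carrying $(T_0,\Delta)$ to $(T_0,\Delta')$, unique modulo $T_0$. This element carries the stabilizer $\mathcal T_s$ to $\mathcal T_{s'}$, so its image in $\Omega$ lies in the right side. Conversely, any lift of an element of the right side lies in the left side. ∎

**Corollary 2.** *Every stable class of twisted Levi subgroups has a quasi-split member. Every full Levi of ${}^LG$ is $\widehat G$-conjugate to $\mathcal N$ for exactly one representative $N$. Moreover $\operatorname{Norm}_{\widehat G}(\mathcal N)/\widehat N=W_N$, compatibly with the actions on $X$.*

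*Proof.* Take $H=G$. For a twisted Levi subgroup $N$, the group $N\rtimes W_F$ is a full Levi. Since $g\sigma g^{-1}=g\sigma(g)^{-1}\rtimes\sigma$, conjugacy of these groups is exactly stable conjugacy. In particular, $W_N=\operatorname{Norm}_G(N\rtimes W_F)/N$.

Next we show that every type $(\Delta,s)$ comes from a quasi-split $N$. As $\Omega$ is finite, $s$ extends to $\Gamma$. By Hilbert 90, the fixed points of the semilinear action of $s(\Gamma)$ on $\operatorname{Lie}T_0$ are Zariski dense. Choose a regular fixed point $Y$. Its stabilizer in $G\rtimes W_F$ is $\mathcal T_s$.

The Kostant section [Kos] attached to an $F$-pinning of $G$ is defined over $F$ and meets each regular adjoint orbit exactly once. The orbit of $Y$ is $\Gamma$-stable, so it contains a rational point $\operatorname{Ad}(g)Y$. Thus $g\mathcal T_sg^{-1}\supset W_F$. It follows that $N=gM_\Delta g^{-1}$ and its Borel pair $g(T_0,\Delta)g^{-1}$ are defined over $F$, and that $g\mathcal M(\Delta,s)g^{-1}=N\rtimes W_F$.

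By Lemma 1, stable classes therefore correspond to $\Omega$-orbits of types, each has a quasi-split member, and $W_N$ is the stabilizer of the type. Passing from roots to coroots identifies the types of $G$ with those of $\widehat G$. By (2), $\mathcal N$ has the same type as $N\rtimes W_F$. Now apply Lemma 1 to $\widehat G$. ∎

## 4. Central characters and cohomology

**Lemma 3.** *Let $N$ be relevant.*

1. *$N$ is elliptic, and $r$ is surjective with finite kernel $K_N=X^*(Z(\widehat N)^\Gamma/Z(\widehat G)^\Gamma)$.*
2. *Every $\lambda\in C_N^{\rm reg}$ is the central character of an element of $\Phi(N)$.*
3. *There is $\lambda_0\in C_N^{\rm reg}$ such that $r(\lambda_0)$ has trivial stabilizer in $W_N$.*

*Proof.* Let $\psi$ be a conjugate of $\phi$ with image in $\mathcal N$. By discreteness, all the inclusions
$$Z(\widehat G)^\Gamma\subset Z(\widehat N)^\Gamma\subset Z_{\widehat N}(\psi)\subset Z_{\widehat G}(\psi)\tag{3}$$
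have finite index. In particular, $\psi$ is discrete for $N$.

(1) The character group of $Z(\widehat N)^\Gamma/Z(\widehat G)^\Gamma$ is $(Q_G+IX)/(Q_N+IX)$, which is therefore finite. A surjection with finite kernel is surjective on torsion subgroups, which gives the claim about $r$. Let $V\subset Q_G\otimes\mathbb Q$ be the subspace killed by the roots of $N$. Then $V_\Gamma=K_N\otimes\mathbb Q=0$, which says that $N$ is elliptic.

(2) By the inclusions (3), $\pi_0(Z(\widehat N)^{\Gamma,+})$ is a central subgroup of finite index in $\pi_0(Z_{\widehat N}(\psi)^+)$. Take any irreducible constituent of the representation induced from $\lambda$.

(3) Elements of $V$ lie in $P$ and are torsion modulo $Q_G$. As $K_N$ is finite, they define elements of $C_N$. Since $N=Z_G(Z(N)^\circ)$, no root outside $N$ vanishes on $V$, and no $w\ne1$ fixes $V$ pointwise. Choose $v\in V$ outside these finitely many kernels and fixed spaces, and put $\lambda_0=v/n$ with $n$ large.

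Then $w\lambda_0-\lambda_0\notin X$ for $w\neq1$, so the stabilizer is trivial. Also $\langle\alpha,\lambda_0\rangle\notin\mathbb Z$ for every root $\alpha$ outside $N$. By (T2), $\lambda_0\in X_*(T/A)$ for $A=\nu_{\lambda_0}(u)$, so no such $\alpha$ is trivial on $A$. Hence $Z_G(A)^\circ=N$. ∎

**Lemma 4.** *The sets $H_N$ are disjoint. The formula for $*$ defines an action, $t$ induces a bijection $H_N\cong C_N^{\rm reg}/(W_N,*)$, and $r(\delta(w))=0$.*

*Proof.* Let $z$ and $z'$ be regular basic cocycles of representatives $N$ and $N'$, with $z'={}^gz$ for some $g\in G$. Restricting to $u$ and taking connected centralizers gives $gNg^{-1}=N'$. Also
$$g\,e(g)^{-1}=\bigl(g\,z(e)^{-1}g^{-1}\bigr)\,z'(e)\in N'.$$
So $g$ stably conjugates $N$ to $N'$. Hence $N=N'$, and $g$ represents an element of $W_N$. Thus the $H_N$ are disjoint, and $H_N$ is the quotient of the regular part of $H^1_{\rm bas}(\mathcal E,N)$ by the action $[z]\mapsto[{}^{\dot w}z]$ of $W_N$.

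Directly from the definitions,
$${}^{\dot w}z=\theta_w(z)\cdot c_w.\tag{4}$$
The cocycle $c_w$ is central in $N$, so it takes values in every maximal torus of $N$. Move $\theta_w(z)$ into a maximal torus and apply (T1) and naturality. This gives
$$t({}^{\dot w}z)=w\,t(z)+t(c_w)=w*t(z).$$
Finally, $c_w$ is a coboundary in $G$, so $r(t(c_w))=0$ by (T3). ∎

## 5. Proof of the theorem

**(a)** Consider the triples $(\mathcal M,\psi,\rho)$ in which

- $\mathcal M$ is a full Levi of ${}^LG$, with $M=\mathcal M\cap\widehat G$;
- $\psi$ is a $\widehat G$-conjugate of $\phi$ with image in $\mathcal M$;
- $\rho\in\operatorname{Irr}\pi_0(Z_M(\psi)^+)$ has regular central character.

By Corollary 2, $\mathcal M$ is conjugate to a unique $\mathcal N$, by a conjugation that is unique up to $\widehat N$ and $W_N$. So regularity is well defined. We list the $\widehat G$-orbits of triples in two ways.

First normalize $\psi=\phi$, which leaves the action of $S_\phi$. A Levi subgroup $M$ normalized by $\phi$ contains $\phi(\mathrm{SL}_2)$, because $M$ is the identity component of its normalizer. So $M\phi(W_F)$ is the unique full Levi that meets $\widehat G$ in $M$ and contains the image of $\phi$. The set of orbits is therefore $\Phi_\phi(G)$.

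Alternatively, normalize $\mathcal M=\mathcal N$, which leaves the action of $\operatorname{Norm}_{\widehat G}(\mathcal N)$. By Corollary 2, the set of orbits is $\bigsqcup_N\Phi(N)/W_N$, with $W_N$ acting by conjugation.

By (L), $\theta_w^\vee$ is conjugation by an element of $\widehat G$. That element normalizes $\mathcal N$ and acts on $X$ as $w$, so it represents $w$. Hence (H2) says that the bijection $\iota_N:\Pi(N)\to\Phi(N)$ is equivariant for the conjugation action. Passing to orbits gives $\iota$.

**(b)** The sets $H_N$ are nonempty by Lemma 3(3). Lemma 4 gives their disjointness, the middle bijection, and the identity $r(w*\lambda)=w\,r(\lambda)$. So $r\circ t$ descends to a map $\kappa$, and the right square commutes. The left square commutes because $\chi_\rho=t(z)$. The surjectivity assertions follow from Lemma 3(1) and (2).

Conjugation by $w$ replaces $\chi_\rho$ by $w\chi_\rho$. So the bottom composite is constant on orbits, and hence so is the top one.

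**(c)** If $K_N=0$, then $r$ is an equivariant bijection, so it is injective on orbits. If $0\ne k\in K_N$, then $\lambda_0$ and $\lambda_0+k$ are regular and have the same image under $r$. An equality $\lambda_0+k=w*\lambda_0$ would force $w$ to fix $r(\lambda_0)$, so that $w=1$ and $k=0$. Thus two distinct orbits have the same image. The dual form of the condition is Lemma 3(1).

**(d)** By Lemma 3(2), the left arrows are constant on orbits exactly when each linear $W_N$-orbit in $C_N^{\rm reg}$ lies in a single $*$-orbit. This holds if $\delta=0$. Conversely, suppose $w\lambda_0=w'*\lambda_0$. Applying $r$ gives $w=w'$, so $\delta(w)=0$.

Finally, $\delta(w)=0$ means that $c_w$ is a coboundary in $N$. This says that $n\dot w$ is $\Gamma$-fixed for some $n\in N$. ∎

## 6. Both corrections are necessary

For $G=\mathrm{GL}_n$ we have $S_\phi=Z(\widehat G)$, so the inclusions (3) give $K_N=0$ and no correction is needed. Both assertions fail for $\mathrm{SL}_2$.

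Let $E/F$ be quadratic with conjugation $\sigma$. Let $G=\mathrm{SL}_F(E)\cong\mathrm{SL}_2$, and let $N=T$ be the norm-one torus. Choose a finite-order character $\eta\neq\eta^\sigma$ of $W_E$, and let $\phi$ be the projectivization of the irreducible representation $\operatorname{Ind}_{W_E}^{W_F}\eta$. Then $\phi$ is discrete. It normalizes the diagonal torus, on which $W_F\smallsetminus W_E$ acts by inversion, so $T$ is relevant.

Here $X=Q_G=\mathbb Z$, $IX=2\mathbb Z$, $P=\mathbb Q$ and $W_T=\{\pm1\}$. So $r$ is the projection
$$C_T=\mathbb Q/2\mathbb Z\longrightarrow D_T=\mathbb Q/\mathbb Z.$$

**The Kottwitz map is not injective.** Take $T$-valued cocycles $z,z'$ with invariants $\frac13$ and $\frac43$. They are regular and have the same image under $\kappa$. They have the same restriction to $u$, whose image is $T[3]$ and whose centralizer is $T$. An element of $G$ carrying $z$ to $z'$ would therefore lie in $T$, which is impossible because $t(z)\neq t(z')$.

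This also contradicts the injectivity claimed in Theorem A and Proposition 4.27 of [DS]. The last step of that injectivity proof needs an equality of orbits in $C_N$, whereas its hypothesis gives one only in $D_N$. The injective invariant is the middle vertical arrow of (b).

**The forgetful map does not descend to orbits.** The rational elements of $\mathrm{GL}_F(E)$ that invert $T$ are the maps $x\mapsto a\sigma(x)$, of determinant $-N_{E/F}(a)$. For $F=\mathbb Q_3$ and $E=\mathbb Q_3(\sqrt3)$, the element $-1$ is not a norm. So $\delta(-1)=1\in\mathbb Q/2\mathbb Z$, and the $*$-orbit of $\frac13$ is $\{\frac13,\frac23\}$.

A member of $\Pi(T)$ with invariant $\frac13$ has a Weyl translate with invariant $-\frac13$, which is not in that orbit. The two therefore have different classes in $H^1(\mathcal E,G)$.

## References

- **[BMD]** A. Bertoloni Meli and P. Dillery, *A Tannakian description of the local Kaletha gerbe*, arXiv:2601.07042.
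- **[BMO]** A. Bertoloni Meli and M. Oi, *The $B(G)$-parametrization of the local Langlands correspondence*, arXiv:2211.13864.
- **[Bo]** M. Borovoi, *Abelian Galois cohomology of reductive groups*, Mem. Amer. Math. Soc. 132 (1998), no. 626.
- **[DS]** P. Dillery and D. Schwein, *Non-basic rigid packets for discrete $L$-parameters*, arXiv:2408.13908. Numbering follows the 2026 revision.
- **[Gi]** P. Gille, *Type des tores maximaux des groupes semi-simples*, J. Ramanujan Math. Soc. 19 (2004).
- **[Ho]** R. Howlett, *Normalizers of parabolic subgroups of reflection groups*, J. London Math. Soc. 21 (1980).
- **[Ka1]** T. Kaletha, *Rigid inner forms of real and $p$-adic groups*, Ann. of Math. 184 (2016), 559–632.
- **[Ka2]** T. Kaletha, *On $L$-embeddings and double covers of tori over local fields*, arXiv:1907.05173.
- **[Ka3]** T. Kaletha, *Covers of reductive groups and functoriality*, arXiv:2209.14357.
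- **[Kang]** T. Kang, *Central algebraic cohomology of Galois gerbes and its abelianization*, arXiv:2610.01159.
- **[Kos]** B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. 85 (1963).
- **[Kot]** R. Kottwitz, *Stable trace formula: elliptic singular terms*, Math. Ann. 275 (1986).
- **[Ra]** M. S. Raghunathan, *Tori in quasi-split groups*, J. Ramanujan Math. Soc. 19 (2004).
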